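# The Levels of the Tensor Hierarchy Algebras of Over-Extended Kac–Moody Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Cederwall and Palmkvist that level $p$ of the tensor hierarchy algebra of an over-extended Kac–Moody algebra, such as $E_{10}$, is the sum of levels $p$ and $p+1$ of the associated Borcherds superalgebra. The Borcherds superalgebra turns out to be both the kernel and the image of an odd derivation, and it has a complementary subalgebra. This determines the root multiplicities of these tensor hierarchy algebras at all levels.

## Introduction

Tensor hierarchy algebras are graded Lie superalgebras introduced by Palmkvist [P] to encode the embedding tensor of gauged supergravity. Their finite-dimensional members are superalgebras of Cartan type [CCP]. Like a Borcherds superalgebra, a tensor hierarchy algebra is defined from a Dynkin diagram with one odd null node. It is not contragredient, however, so the usual denominator identity is unavailable and its components are hard to determine. When the underlying Kac–Moody algebra is infinite-dimensional, even level zero contains new elements. For an affine algebra one finds a single Virasoro generator there.

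In 2021 Cederwall and Palmkvist [CP1] studied the next case, that of an over-extended algebra $\mathfrak g^{++}$. They conjectured that level $p$ of the tensor hierarchy algebra $S$ is $\mathcal B_p\oplus\mathcal B_{p+1}$, where $\mathcal B$ is the Borcherds superalgebra with the same diagram. In particular, level zero should be a Lie algebra made up of $\mathfrak g^{++}$ and one copy of its fundamental module. Their evidence came from a tensor calculus and from decompositions under general linear subalgebras. The later paper [CP2] relies on the conjecture and records it as unproved (Appendix C). That appendix singles out a second assumption, namely that the fundamental module at level zero can be chosen to be a subalgebra.

Here we prove both statements for every over-extended algebra, simply laced or not.

The proof has three steps. First we use the Sugawara operators to make a superalgebra act on the basic affine module tensored with a Grassmann algebra on two generators. This module and its dual form the local part of a minimal graded Lie superalgebra $\mathcal L$, which has an odd invariant form and an odd derivation $D$ with $\ker D=\operatorname{im}D$. Next we identify $\mathcal L$ with $S$. Finally we show that, on an irreducible highest weight module, a Casimir operator built from $\ker D$ commutes with all of $\mathcal L$. This leaves no room for generators of $\ker D$ other than those of $\mathcal B$.

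Minimal graded algebras are due to Kac [K1], [K2]. They were used in [FF] and [BKM] to build indefinite Kac–Moody algebras from smaller ones. In [BKPPS] they were used, with a different grading, to construct the tensor hierarchy algebras of the $E$ series and their invariant forms. Restricting degrees by a Casimir operator is the method of Gabber and Kac [GK].

The character of $\mathcal B$ is given by a denominator identity [R], so the character of $S$ can now be computed to any level. The very extended algebras, such as $E_{11}$, are not treated here.

## §1. The tensor hierarchy algebra and the conjecture

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra of rank $r$, with Cartan subalgebra $\mathring{\mathfrak h}$ and highest root $\theta$. Normalize its invariant form by $(\theta|\theta)=2$. The affine algebra $\mathfrak g^+$ is spanned by a central element $K$ and elements $x(n)$ ($x\in\mathfrak g$, $n\in\mathbf Z$), with

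$$[x(m),y(n)]=[x,y](m+n)+m(x|y)\delta_{m+n,0}K.\tag{1.1}$$

Put $\mathfrak h=\mathring{\mathfrak h}\oplus\mathbf CK\oplus\mathbf Cd$. We use the standard affine notation $\delta$, $\Lambda_0$, $\alpha_i$, $h_i$ ($0\le i\le r$) of [K3], and we set

$$\alpha_{-1}=-\Lambda_0-\delta,\qquad h_{-1}=-K-d,\qquad I=\{-1,0,\dots,r\}.\tag{1.2}$$

The *over-extended algebra* $\mathfrak g^{++}$ is the Kac–Moody algebra with Cartan matrix $(\alpha_j(h_i))_{i,j\in I}$ and generators $e_i,f_i$. It is simple, and its Cartan subalgebra is $\mathfrak h$. We write $Q$ for its root lattice, $Q_+$ for the nonnegative span of the simple roots, and $\beta>0$ if $\beta\in Q_+\setminus\{0\}$. The hyperplane $\mathfrak h^+=\ker\delta$ is spanned by $h_0,\dots,h_r$.

Since $\delta(h_i)=-\delta_{i,-1}$, the irreducible module $R$ with lowest weight $\delta$ is integrable. It is called the *fundamental module*, and $\bar R$ denotes its restricted dual.

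The superalgebras below are graded by a weight $\beta\in Q$ and a *level* $p\in\mathbf Z$. The parity of an element is its level modulo 2. We write weights as superscripts and levels as subscripts.

The *Borcherds superalgebra* $\mathcal B$ is generated by $\mathfrak g^{++}$, at level 0, and elements $E,F$ of levels $1,-1$. One imposes the relations

$$[h,E]=\delta(h)E,\quad [h,F]=-\delta(h)F,\quad [E,f_i]=[e_i,F]=0,\quad [E,F]=K,\tag{1.3}$$

and divides by the largest graded ideal meeting $\mathfrak h$ trivially. This is the contragredient superalgebra obtained by attaching an odd null node to the node $-1$, taken modulo its one-dimensional center. We have $\mathcal B_{-1}=\bar R$, $\mathcal B_0=\mathfrak g^{++}$ and $\mathcal B_1=R$.

Following [CP1], let $S'$ be generated by $\mathfrak g^{++}$, an element $E$ of weight $\delta$ and level 1, and elements $\phi(h)$ of weight $-\delta$ and level $-1$ which depend linearly on $h\in\mathfrak h^+$. The algebra $\mathfrak h$ acts on these generators by their weights. The other relations are

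$$\begin{gathered}
[E,f_i]=0\ \ (i\in I),\qquad [e_j,E]=0\ \ (j\ge0),\qquad [E,E]=(\operatorname{ad}e_{-1})^2E=0,\\
[E,\phi(h)]=h,\qquad [e_{-1},\phi(h)]=(\operatorname{ad}f_{-1})^2\phi(h)=0,\\
[e_i,[f_j,\phi(h)]]=\delta_{ij}\alpha_j(h)\phi(h_j)\ \ (i,j\ge0),\\
[\phi(h),\phi(h')]=0\ \ (h,h'\in\mathfrak h^+),\qquad [\phi(h),[\phi(h'),f_{-1}]]=0\ \ (h,h'\in\mathring{\mathfrak h}).
\end{gathered}\tag{1.4}$$

The *tensor hierarchy algebra* is $S=S'/J$, where $J$ is the largest graded ideal that meets the component of weight 0 and level 0 trivially.

**Conjecture** ([CP1]). *For every $p\in\mathbf Z$, the level $S_p$ consists of $\mathcal B_p\oplus\mathcal B_{p+1}$. In particular, $S_0=\mathfrak g^{++}\oplus R$.*

The sum here is one of weight-graded vector spaces. Theorem 4.7 also gives the module structure.

## §2. The minimal graded Lie superalgebra $\mathcal L$

Let $L(\Lambda_0)$ be the basic $\mathfrak g^+$-module, with highest weight vector $v_0$. Its Sugawara operators [K3, §12.8] satisfy

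$$[L_m,x(n)]=-n\,x(m+n),\qquad [L_0,L_1]=-L_1,\qquad L_0v_0=L_1v_0=0.$$

Let $\xi,\eta$ be Grassmann variables of level $-1$. Set $V=\Lambda[\xi,\eta]\otimes L(\Lambda_0)$, with $L(\Lambda_0)$ at level 0. Let $\mathfrak a\subset\operatorname{End}V$ be the span of the operators

$$\begin{aligned}
&x(n), &\qquad \tilde x(n)&=\xi\,x(n)+\eta\,x(n+1),\\
&K=1, & \tilde K&=\xi,\\
&d=1-L_0-\eta\partial_\eta, & \tilde d&=\xi d-\eta L_1,\\
&E=\partial_\eta, & \tilde E&=\xi\partial_\eta-L_1,\\
&F=\eta, & \tilde F&=\xi\eta .
\end{aligned}\tag{2.1}$$

Each $\tilde u$ has the same weight as $u$ and level one less, and $[\partial_\xi,\tilde u]=u$. The weights of $E$ and $F$ are $\delta$ and $-\delta$, and that of $v_0$ is $-\alpha_{-1}$.

Apart from (1.1) and the action of $d$, the nonzero supercommutators of these operators are

$$\begin{gathered}
[x(m),\tilde y(n)]=\widetilde{[x,y]}(m+n)+m(x|y)\bigl(\delta_{m+n,0}\tilde K+\delta_{m+n,-1}F\bigr),\\
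[\tilde x(m),\tilde y(n)]=-(x|y)\delta_{m+n,-1}\tilde F,\\
[\tilde d,x(n)]=n\tilde x(n),\qquad [\tilde d,E]=\tilde E,\qquad [\tilde d,F]=-\tilde F,\\
[E,\tilde x(n)]=x(n+1),\qquad [E,F]=K,\qquad [E,\tilde F]=-\tilde K,\\
[\tilde E,x(n)]=n\,x(n+1),\qquad [\tilde E,\tilde x(n)]=(n+1)\tilde x(n+1),\qquad [\tilde E,F]=\tilde K .
\end{gathered}\tag{2.2}$$

Thus $\mathfrak a$ is a Lie superalgebra. Define an odd symmetric form on $\mathfrak a$ whose nonzero values are

$$\langle\tilde x(n),y(-n)\rangle=(x|y),\qquad \langle\tilde d,K\rangle=\langle\tilde K,d\rangle=\langle\tilde E,F\rangle=1,\qquad \langle\tilde F,E\rangle=-1.\tag{2.3}$$

This form is nondegenerate. It is also invariant, that is, $\langle[a,b],c\rangle$ is unchanged by cyclic permutations. Indeed, by (2.2) the only triples to check are $(d,u,u')$ with $u,u'$ paired, and those of the types $(x,y,\tilde z)$, $(\tilde d,x,y)$, $(\tilde d,E,F)$, $(E,\tilde x,\tilde y)$ and $(\tilde E,x,\tilde y)$. In each case the three values agree.

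Let $V^*$ be the restricted dual of $V$, graded so that level $p$ pairs with level $-1-p$. Extend $\langle\ ,\ \rangle$ symmetrically by this pairing, and let $\mathfrak a$ act on $V^*$ so that the pairing is invariant. Define $[v^*,v]\in\mathfrak a$ by

$$\langle a,[v^*,v]\rangle=\langle[a,v^*],v\rangle\qquad(a\in\mathfrak a).$$

This bracket is $\mathfrak a$-equivariant, so $V\oplus\mathfrak a\oplus V^*$ is a local Lie superalgebra with an invariant form.

Let $\mathcal L=\bigoplus_k\mathcal L(k)$ be the minimal graded Lie superalgebra with $\mathcal L(-1)=V$, $\mathcal L(0)=\mathfrak a$ and $\mathcal L(1)=V^*$ (see [K2, §1.2]). It is generated by this local part, and no nonzero graded ideal meets the local part trivially. In particular, an element of $\mathcal L(\pm2)$ commuting with $\mathcal L(\mp1)$ is zero.

The weight spaces of $\mathcal L$ are finite-dimensional, and its weights lie in $Q_+\cup-Q_+$. Accordingly

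$$\mathcal L=\mathcal L^-\oplus\mathfrak t\oplus\mathcal L^+,\qquad \mathfrak t=\mathfrak h\oplus\tilde{\mathfrak h}.$$

For $i\ge0$ the elements $e_i,f_i,\tilde e_i,\tilde f_i$ are given by (2.1). Put $f_{-1}=v_0$ and $\tilde f_{-1}=\xi v_0$. Let $e_{-1},\tilde e_{-1}\in V^*$ be the elements of weight $\alpha_{-1}$ and levels $0,-1$ with $\langle e_{-1},\tilde f_{-1}\rangle=\langle\tilde e_{-1},f_{-1}\rangle=1$. Then for $i,j\in I$ and $h\in\mathfrak h$,

$$\begin{gathered}
[e_i,f_j]=\delta_{ij}h_i,\qquad [\tilde e_i,f_j]=[e_i,\tilde f_j]=\delta_{ij}\tilde h_i,\\
[\tilde h,e_i]=\alpha_i(h)\tilde e_i,\qquad [\tilde h,f_i]=-\alpha_i(h)\tilde f_i .
\end{gathered}\tag{2.4}$$

The spaces $\mathcal L^{\alpha_i}$ and $\mathcal L^{-\alpha_i}$ are spanned by $e_i,\tilde e_i$ and by $f_i,\tilde f_i$. Hence

$$\mathcal L^\beta_p=0\quad\text{if } p\le-2\text{ and }\beta\text{ is one of } 0,\ \pm\alpha_i,\ \alpha_i-\alpha_j.\tag{2.5}$$

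**Proposition 2.6.**

(a) *$\mathcal L^-$ is generated by the $f_i,\tilde f_i$, and $\mathcal L^+$ by the $e_i,\tilde e_i$ together with $E,\tilde E$. Hence $\mathcal L$ is generated by $\mathfrak t$, $E$ and the $e_i,f_i$. If $\beta>0$ and $\mathcal L^\beta_p\ne0$, then $\beta-p\delta\in Q_+$.*

(b) *The form extends to a nondegenerate symmetric invariant form on $\mathcal L$, pairing $\mathcal L^\beta_p$ with $\mathcal L^{-\beta}_{-1-p}$.*

(c) *The operator $\partial_\xi$ induces an odd derivation $D$ of $\mathcal L$, of weight 0 and level 1, which leaves the form invariant. It satisfies $\ker D=\operatorname{im}D$.*

*Proof.* (a) The subalgebra generated by the $f_i,\tilde f_i$ with $i\ge0$ contains every $x(n)$ of negative weight. It contains every $\tilde x(n)$ of negative weight modulo $\mathbf CF$. For root vectors $x,y\in\mathfrak g$ of weights $\theta,-\theta$, we have

$$[x(-1),\tilde y(0)]-[\tilde x(-1),y(0)]=-(x|y)F,\qquad [\tilde x(-1),\tilde y(0)]=-(x|y)\tilde F .$$

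So this subalgebra is $\mathfrak a\cap\mathcal L^-$, which generates $V$ from $v_0$ and $\xi v_0$.

Likewise $\mathfrak a\cap\mathcal L^+$ is generated by $E,\tilde E$ and the $e_i,\tilde e_i$ with $i\ge0$. The vectors of $V$ that it kills are spanned by $v_0$ and $\xi v_0$, so it generates $V^*$ from $e_{-1}$ and $\tilde e_{-1}$. The last assertion holds because it holds for the generators of $\mathcal L^+$.

(b) An even supersymmetric invariant form on a local part, pairing opposite degrees, extends to any graded superalgebra generated by that local part ([K1], [K2, §1.2]). Apply this to $\Lambda[\zeta]\otimes\mathcal L$, where $\zeta$ is a Grassmann variable, using the coefficient of $\zeta$ in $\langle\ ,\ \rangle$. Pairing $\zeta u$ with $v$ then gives an invariant extension $\langle u,v\rangle$ to $\mathcal L$.

An invariant form pairing opposite degrees is determined by its restriction to the local part. So the extension is symmetric and homogeneous. Its radical is a graded ideal meeting the local part trivially, and is therefore zero.

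(c) Let $\partial_\xi$ act on $V$ naturally, on $\mathfrak a$ by supercommutator, and on $V^*$ by duality. It preserves (2.3), so it is a derivation of the local part. It extends to the maximal graded superalgebra with this local part. If $N$ is the kernel of the map from that superalgebra onto $\mathcal L$, then $N+DN$ is again a graded ideal meeting the local part trivially. Hence $D$ descends to $\mathcal L$. It preserves the form by the uniqueness noted in (b).

We have $D^2=0$ and $[D,\operatorname{ad}\tilde h]=\operatorname{ad}h$, so $D$ is exact on every space of nonzero weight. It is plainly exact on $\mathfrak t$. ∎

**Lemma 2.7.** *The $e_i,f_i$ generate a copy of $\mathfrak g^{++}$, which acts integrably on $\mathcal L$. The superalgebra $\mathcal L$ is simple.*

*Proof.* The local part is integrable over $\mathfrak g^+$, hence so is $\mathcal L$. Write $e=e_{-1}$ and $f=f_{-1}$. We check that these act nilpotently on the generators in Proposition 2.6(a).

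By (2.4) and (2.5), both $[e,\tilde e]$ and $[\tilde e,\tilde e]$ commute with all $f_j,\tilde f_j$, and hence with $V$. Thus $\mathcal L^{2\alpha_{-1}}=0$, and by duality $\mathcal L^{-2\alpha_{-1}}=0$.

The element $w=(\operatorname{ad}e)^2e_0$ is killed by $D$ and commutes with all $f_j$. So $[\tilde f_j,w]$ lies in $\ker D=\operatorname{im}D$ and has level $-1$. If it is nonzero, its weight is $\alpha_{-1}+\alpha_0$. That weight does not occur at level $-2$. Hence $[\tilde f_j,w]=0$, and so $w=0$.

The same argument gives $(\operatorname{ad}f)^2f_0=0$, since this element commutes with $E,\tilde E$ by weight. The remaining Serre relations hold in the local part. By [GK], the $e_i,f_i$ generate $\mathfrak g^{++}$.

It remains to treat $w=(\operatorname{ad}e)^2E$, which commutes with all $f_j$. For $j\ge0$ the element $[\tilde f_j,E]$ lies in $\mathfrak g^+$ and has weight $\delta-\alpha_j$. It is killed by $(\operatorname{ad}e)^2$, so $[\tilde f_j,w]=0$. Finally, $[\tilde h_{-1},E]=-\tilde E$ gives

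$$[\tilde f,w]=2\bigl([e,\tilde E]-[\tilde e,E]\bigr).$$

Pair this with the vectors of $V$ of weight $-\alpha_{-1}-\delta$ and level $-1$. These are spanned by $\eta v_0$ and the $\xi h(-1)v_0$ with $h\in\mathring{\mathfrak h}$. Both $\langle e,\tilde Ev\rangle$ and $\langle\tilde e,Ev\rangle$ equal 1 on the first vector and 0 on the others. Hence $w=0$, and $\mathcal L$ is integrable.

A nonzero ideal contains a weight vector, so by Proposition 2.6(b) it meets $\mathfrak t$. By (2.4) it then contains some $\tilde e_i$. Since the diagram is connected, it contains $\tilde{\mathfrak h}$. It therefore contains $[E,\tilde h]=h(1)$ for $h\in\mathring{\mathfrak h}$, and hence the simple algebra $\mathfrak g^{++}$. An ideal containing $\mathfrak t$ is all of $\mathcal L$. ∎

## §3. The identification of $\mathcal L$ with $S$

**Lemma 3.1.** *There is a graded homomorphism $\pi:S'\to\mathcal L$ which fixes $\mathfrak g^{++}$ and $E$, and which sends $\phi(K)$ to $F$ and $\phi(h)$ to $\tilde h(-1)$ for $h\in\mathring{\mathfrak h}$.*

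*Proof.* Define $\psi:\mathfrak g^+\to\mathfrak a$ by $\psi(x(n))=\tilde x(n-1)$ and $\psi(K)=F$. By (2.2) we have $[E,\psi(u)]=u$ and

$$[x(m),\psi(y(n))]=\psi([x(m),y(n)])+m(x|y)\delta_{m+n,1}\tilde K .$$

Together with (2.2), this gives those relations in (1.4) which do not involve the node $-1$. The last relation in (1.4) becomes $\eta\xi\,h(0)h'(-1)v_0=0$, which holds. The others follow by weight and from Lemma 2.7. ∎

We must show that the component of $S'$ of weight 0 and level 0 is just $\mathfrak h$. In this section the adjoint action of $\mathfrak g^{++}$ is written by juxtaposition. Put

$$N=\phi(\mathfrak h^+),\qquad \Theta^+=U(\mathfrak g^+)N,\qquad \Theta=U(\mathfrak g^{++})N.$$

**Lemma 3.2.** *The module $S'$ is integrable. The weights of $\Theta^+$ outside $\mathbf Z\delta$ are the real roots of $\mathfrak g^+$. Their weight spaces are one-dimensional, and $\pi$ is injective on them.*

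*Proof.* The vectors on which a given $e_i$ or $f_i$ acts nilpotently form a submodule. By (1.4), each of $\phi(h_j)$, $e_j\phi(h_j)$ and $f_j\phi(h_j)$ generates $\Theta$. For distinct $i,j\ge0$ we have $e_if_j\phi(h_j)=f_ie_j\phi(h_j)=0$. Together with the relations involving the node $-1$, this shows that $\Theta$ is integrable. Hence so is $S'$.

For $i\ge0$, the operator $e_if_i$ acts on $N$ by $\phi(h)\mapsto\alpha_i(h)\phi(h_i)$. So $N$ generates one three-dimensional module and some trivial modules for the $i$-th copy of $\mathfrak{sl}_2$.

By (1.4), $\Theta^+$ is spanned by $N$ and the monomials in the $e_i$ alone, or in the $f_i$ alone, applied to $N$. Thus its weights have the form $\beta-\delta$ with $\beta\in\pm Q_+$. The value $\beta=k\alpha_i\ne0$ occurs only for $k=\pm1$, and then with multiplicity one.

The set of these $\beta$ is stable under the affine Weyl group. If $\beta\notin\mathbf Z\delta$, then $(\beta|\beta)>0$, and the usual reduction of height conjugates $\beta$ to a multiple of a simple root. This proves the statement about weights. Injectivity follows because $\pi(\Theta^+)$ contains $\tilde x(n)$ for every root vector $x$. ∎

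**Lemma 3.3.** *The elements $\tilde e_i,\tilde f_i$ $(i\in I)$ and $\tilde h$ $(h\in\mathfrak h)$ have homogeneous preimages $\hat e_i,\hat f_i,\hat h\in\Theta$, with $\hat h$ linear in $h$, which generate $\Theta$ and satisfy*

$$e_i\hat h=-\alpha_i(h)\hat e_i,\qquad f_i\hat h=\alpha_i(h)\hat f_i,\qquad e_i\hat f_j=-f_j\hat e_i=\delta_{ij}\hat h_i.\tag{3.4}$$

*The zero weight space of $\Theta^+$ is $\{\hat h\mid h\in\mathfrak h^+\}$.*

*Proof.* For $i\ge0$, let $\hat e_i,\hat f_i$ be the preimages in $\Theta^+$ given by Lemma 3.2, and put $\hat h_i=e_i\hat f_i$. That lemma and (2.4) give (3.4) for the affine indices.

These elements generate every real weight space of $\Theta^+$ under $\mathfrak g^+$. They therefore generate $N$, since $\phi(h_j)=\frac12e_jf_j\phi(h_j)$. The last assertion of the lemma now follows from (3.4).

The vector $u=e_0\phi(h_0)$ is nonzero of weight $-\theta$. The vector $e_{-1}u$ is killed by $f_0$ and has $h_0$-eigenvalue 1, so it is zero. As $h_{-1}u=0$, we also have $f_{-1}u=0$. Thus $e_{-1}$ and $f_{-1}$ kill $U(\mathfrak g)u$, which contains $\hat e_j,\hat f_j,\hat h_j$ for $j\ge1$.

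For $h=\theta^\vee$ we have $\hat e_0=\frac12e_0\hat h$ and $e_0^2\hat h=0$. By the Serre relations, $e_{-1}\hat e_0$ is then a highest weight vector for the copy of $\mathfrak{sl}_3$ on the nodes $-1,0$. It generates an adjoint module, which contains $f_{-1}e_{-1}\hat e_0=\hat e_0$. Define $\hat e_{-1},\hat f_{-1},\hat h_{-1}$ to be the corresponding vectors of this module. Then (3.4) holds for the indices $-1,0$.

Finally, let $j\ge1$. Then

$$f_j\hat e_{-1}=e_{-1}f_j\hat h_0\in\mathbf C\,e_{-1}\hat f_j=0.$$

Since $h_j\hat e_{-1}=0$, also $e_j\hat e_{-1}=0$. Hence $e_j,f_j$ kill $\hat h_{-1}$ and $\hat f_{-1}$ as well. ∎

**Lemma 3.5.** *For all $h\in\mathfrak h$ and $i\in I$, we have $[\hat h,\hat e_i]=[\hat h,\hat f_i]=0$ in $S'$.*

*Proof.* Call a weight vector of $\Theta^+$ *real* if its weight is a real root. Let $x\in\mathfrak g^+$ be a root vector of real weight $\alpha$. Conjugating $\alpha$ to a simple root shows that $x\phi(h)=\alpha(h)y$, where $y$ is a nonzero real vector independent of $h$.

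Applying $x$ to $[\phi(h),\phi(h)]=0$ shows that $N$ commutes with every real vector. Applying $x$ once more shows that two real vectors commute unless their weights have sum in $\mathbf Z\delta$. Applying $h(1)$ instead, with $h\in\mathring{\mathfrak h}$, shows that $h(1)\phi(h)=(h|h)\hat K$ commutes with every real vector.

Let $i,j\ge0$. If $\alpha_i+\alpha_j\ne\delta$, apply $f_j$ to $[\hat e_j,\hat e_i]=0$ to get $[\hat h_j,\hat e_i]=0$. If $\alpha_i+\alpha_j=\delta$, then $r=1$ and $h_j=K-h_i$, so the same conclusion holds. The argument for $\hat f_i$ is identical. This proves the lemma for $h\in\mathfrak h^+$ and $i\ge0$.

Consequently, for $h\in\mathfrak h^+$ the element $[\hat h,\hat h]$ is $\mathfrak g^+$-invariant. Applying $e_i$ to $[\hat K,\hat f_i]=0$ gives $[\hat K,\hat h_i]=0$ for $i\ge0$. So $[\hat h,\hat h]$ depends only on the component of $h$ in $\mathring{\mathfrak h}$. It is therefore killed by $e_{-1}$ and $f_{-1}$ too.

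Consider now the quadratic map on $\mathfrak h$ sending $h$ to the class of $[\hat h,\hat h]$ modulo $\mathfrak g^{++}$-invariants. It vanishes on $\ker\delta$. By (3.4) it is equivariant for the Weyl group of $\mathfrak g^{++}$. It thus vanishes on the infinitely many hyperplanes $\ker w\delta$, and is zero. Applying $e_i$ and $f_i$ to the invariant $[\hat h,\hat h]$ finishes the proof. ∎

**Proposition 3.6.** *The component of $S'$ of weight 0 and level 0 is $\mathfrak h$, and $\pi$ induces an isomorphism $S\cong\mathcal L$.*

*Proof.* Let $\mathfrak t'$ be the subalgebra generated by $\mathfrak h$ and the $\hat h$. Put $A_i=\mathbf Ce_i+\mathbf C\hat e_i$ and $C_i=\mathbf Cf_i+\mathbf C\hat f_i$. By Lemma 3.5 these spaces are $\mathfrak t'$-stable. Applying $e_i$ to $[\hat h,\hat f_j]=0$ and using (3.4) gives $[A_i,C_j]\subset\delta_{ij}\mathfrak t'$.

Let $U^-$ be the subalgebra generated by the $C_i$, and $U^+$ the one generated by $\mathfrak t'$, $E$ and the $A_i$. The relations just found show that the subalgebra $T$ generated by $\mathfrak t'$, the $A_i$ and the $C_i$ lies in $U^-+U^+$.

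Since $E$ commutes with $\mathfrak g^+$, we have $[E,\Theta^+]\subset\mathfrak g^+$. Also $E$ commutes with $f_{-1}$, and $\hat f_{-1}=-f_{-1}\hat h_0$. So $[E,C_i]$ lies in $\mathfrak g^{++}$. It has weight $\delta-\alpha_i$, hence it lies in $T\cap U^+$.

It follows that $[E,U^-]\subset T$ and $[C_i,U^+]\subset C_i+U^+$. Thus $U^-+U^+$ contains the generators of $S'$ and is stable under them, so it equals $S'$. Its zero weight space is $\mathfrak t'$, whose level zero part is $\mathfrak h$.

By Lemma 3.3 and Proposition 2.6(a), $\pi$ is surjective. Its kernel is a graded ideal meeting $\mathfrak h$ trivially, and it is maximal by Lemma 2.7. Hence it equals $J$. ∎

## §4. The Casimir operator and the levels of $S$

Let $Z=\ker D=\operatorname{im}D$. This subalgebra of $\mathcal L$ contains $\mathfrak g^{++}$, $E$ and $F$, and it decomposes as $Z^-\oplus\mathfrak h\oplus Z^+$. By Proposition 2.6, the formula

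$$(Ds\,|\,z)=\langle s,z\rangle\qquad(s\in\mathcal L,\ z\in Z)\tag{4.1}$$

defines a nondegenerate even supersymmetric invariant form on $Z$. It pairs $Z^\beta_p$ with $Z^{-\beta}_{-p}$ and restricts to the standard form on $\mathfrak h$. Let $h_\beta\in\mathfrak h$ correspond to $\beta\in\mathfrak h^*$. Then

$$[z,z']=(z|z')h_\beta\qquad(z\in Z^\beta,\ z'\in Z^{-\beta}).\tag{4.2}$$

Our aim is to show that $Z=\mathcal B$.

Fix a nonzero $\Lambda\in\mathfrak h^*$. Induce to $\mathcal L$ the one-dimensional module of weight $\Lambda$ and level 0 on which $\tilde{\mathfrak h}\oplus\mathcal L^+$ acts trivially. Let $X$ be the irreducible graded quotient. A vector of $X$ of weight other than $\Lambda$ which is killed by $\mathcal L^+$ is zero. Since $\mathcal L$ is simple, we may regard it as a subalgebra of $\operatorname{End}X$. For $t\in\mathcal L$ and $A\in\operatorname{End}X$ we write $t\cdot A=[t,A]$.

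Let $\{u_a\}$ be a homogeneous basis of the even part of $\mathcal L$, and $\{u^a\}$ the dual basis of the odd part. The formal tensor

$$C=\sum_a(u_a\otimes u^a-u^a\otimes u_a)$$

is invariant under $\mathcal L$ and $D$. For $s\in\mathcal L$ or $s=D$, put $q(s)=(s\otimes1)C$. Invariance of $C$ gives $t\cdot q(s)=q([t,s])$.

Let $Q(s)\in\operatorname{End}X$ be the normal ordering of $q(s)$. That is, a term $u\otimes w$ is replaced by $uw$ if the height of $u$ is at most that of $w$, and by $(-1)^{|u||w|}wu$ otherwise. Only finitely many terms act on a given vector.

The action of $t$ changes the prescribed order in only finitely many terms, and each reordering contributes an element of $\mathcal L$. Therefore

$$t\cdot Q(s)\equiv Q([t,s])\pmod{\mathcal L}.\tag{4.3}$$

Note that $Q(s)$ has the same weight as $s$ and level one less.

By (4.1), $-q(D)=\sum_\gamma r_\gamma$, where $r_\gamma=\sum_kz^k\otimes z_k$ for homogeneous bases $\{z_k\}$ of $Z^\gamma$ and $\{z^k\}$ of $Z^{-\gamma}$ with $(z_k|z^l)=\delta_{kl}$. Choose $\rho\in\mathfrak h^*$ with $2(\rho|\alpha_i)=(\alpha_i|\alpha_i)$. Let $\varrho$ act on $X^{\Lambda+\beta}_p$ as the scalar $(\rho|\beta-p\delta)$, and define

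$$\Omega=2\varrho-Q(D),\qquad c(\beta,p)=2(\rho|\beta-p\delta)-(\beta|\beta).$$

The next lemma is the computation of [K3, Theorem 2.6], carried out in $Z$.

**Lemma 4.4.** *Let $\beta>0$. Suppose that $z\in Z^{\pm\beta}_{\pm p}$ commutes with $Z^{\mp\gamma}$ whenever $0<\gamma<\beta$. Then $[\Omega,z]=\pm c(\beta,p)z$. In particular, $\Omega$ commutes with $\mathfrak g^{++}$ and $E$.*

*Proof.* We have $-Q(D)=\Omega_0+2\Omega_+$, where $\Omega_0$ and $\Omega_+$ are obtained by multiplying out $r_0$ and $\sum_{\gamma>0}r_\gamma$.

Take the upper signs. Invariance gives $(z\otimes1)r_{\gamma+\beta}+(1\otimes z)r_\gamma=0$. With the hypothesis and (4.2), this leaves

$$z\cdot\sum_{\gamma>0}r_\gamma=(z\otimes1)r_\beta=h_\beta\otimes z .$$

Hence $[z,\Omega_+]=h_\beta z$. Since $[z,\Omega_0]=-2h_\beta z+(\beta|\beta)z$, the formula follows.

For the lower signs, the same cancellation gives $[z,\Omega_+]=-zh_\beta$, while $[z,\Omega_0]=2zh_\beta-(\beta|\beta)z$.

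The hypothesis holds for $e_i$ and $f_i$. It holds for $E$ because $Z^{-\gamma}\subset\mathfrak g^+$ when $0<\gamma<\delta$. Finally, $c(\alpha_i,0)=c(\delta,1)=0$. ∎

The following proposition is the main step.

**Proposition 4.5.** *The operator $\Omega$ commutes with all of $\mathcal L$.*

*Proof.* By Lemma 4.4 and Proposition 2.6(a), it suffices to show that $\tilde h\cdot\Omega=0$ for $h\in\mathfrak h$. From (4.3) we have $t\cdot\Omega\equiv\pm Q(Dt)$, and hence

$$t'\cdot t\cdot\Omega\equiv\pm Q([t',Dt])\pmod{\mathcal L}.\tag{4.6}$$

By (2.5), the congruences (4.3) and (4.6) are equalities when their level is at most $-2$ and their weight is $0$, $\pm\alpha_i$ or $\alpha_i-\alpha_j$. We use this repeatedly below.

Let $M_0$ be the span of the operators $\tilde h\cdot\Omega$ and $Q(\tilde h)$ for $h\in\mathfrak h$. Let $N_j$ be the span of $\tilde f_j\cdot\Omega$ and $Q(\tilde f_j)$. These spaces are $\mathfrak t$-stable, and so is $M=U(\mathcal L^+)\cdot M_0$. Moreover, $f_j$ and $\tilde f_j$ map $M_0$ into $N_j$.

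**Step 1.** We claim that $x\cdot N_j\subset M$ for each generator $x\in\{e_i,\tilde e_i,E,\tilde E\}$ of $\mathcal L^+$.

The elements $x$ with this property form a $\mathfrak t$-submodule, so we need only consider $e_i$ and $E$. For $e_i$ we have

$$e_i\cdot\tilde f_j\cdot\Omega=\delta_{ij}\,\tilde h_i\cdot\Omega,\qquad e_i\cdot Q(\tilde f_j)=\delta_{ij}\,Q(\tilde h_i).$$

The element $[E,\tilde f_j]$ lies in $\mathfrak g^{++}\cap\mathcal L^+$, so $E\cdot\tilde f_j\cdot\Omega=0$.

Now choose $h\in\mathfrak h^+$ with $\alpha_j(h)\ne0$. Then $\tilde f_j\cdot\tilde h\cdot\Omega$ is a nonzero multiple of $Q(\tilde f_j)$. Also $[E,\tilde h]\in\mathfrak g^+$, so $E\cdot\tilde h\cdot\Omega=0$. Therefore

$$E\cdot\tilde f_j\cdot\tilde h\cdot\Omega=[E,\tilde f_j]\cdot\tilde h\cdot\Omega\in M,$$

which proves the claim.

If $y$ is $f_j$ or $\tilde f_j$, then $[x,y]\in\mathfrak t+\mathcal L^+$. Hence the claim also gives $y\cdot x\cdot M_0\subset M$.

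**Step 2.** Let $X(n)$ be the sum of the weight spaces $X^{\Lambda-\beta}$ with $\beta$ of height at most $n$. We show by induction that $M_0X(n)=0$.

For $n=0$ this holds because $M_0$ preserves weights and lowers levels. Assume it for $n-1$. Since $X(n-1)$ is stable under $\mathcal L^+$, it is killed by all of $M$.

The vectors of depth exactly $n$ are spanned by those of the form $w=yw'$, where $w'$ has depth $n-1$ and $y$ is some $f_j$ or $\tilde f_j$. For homogeneous $m\in M_0$ and $x$ as in Step 1,

$$xmw=\pm\,m\,xw\ \pm\ (y\cdot x\cdot m)\,w'\ \pm\ y\,(x\cdot m)\,w' .$$

In each term an element of $M$ acts on a vector of $X(n-1)$, so all three vanish. Thus $mw$ is killed by $\mathcal L^+$, and hence $mw=0$.

We conclude that $M_0=0$. ∎

We can now prove the conjecture, together with the second property assumed in [CP2].

**Theorem 4.7.** *Let $\mathfrak g^{++}$ be any over-extended Kac–Moody algebra, $S$ its tensor hierarchy algebra, and $\mathcal B$ its Borcherds superalgebra.*

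(a) *$S$ has an odd derivation $D$ whose kernel and image both equal $\mathcal B$. For every $p\in\mathbf Z$ there is an exact sequence of $\mathfrak g^{++}$-modules*

$$0\longrightarrow\mathcal B_p\longrightarrow S_p\xrightarrow{\ D\ }\mathcal B_{p+1}\longrightarrow0 .$$

*In particular, $\dim S^\beta_p=\dim\mathcal B^\beta_p+\dim\mathcal B^\beta_{p+1}$ for all $\beta$ and $p$.*

(b) *The sequence splits if and only if $p\ne0,-1$.*

(c) *$\mathcal B$ has a graded complement in $S$ which is a subalgebra. In particular, $S_0$ is the vector space direct sum of $\mathfrak g^{++}$ and a subalgebra which $D$ maps bijectively onto $R$.*

*Proof.* We identify $S$ with $\mathcal L$ by Proposition 3.6.

(a) Let $\beta>0$, and let $z\in Z^{\pm\beta}_{\pm p}$ be a nonzero element orthogonal to $[Z^\mp,Z^\mp]$. By invariance of (4.1), $z$ satisfies the hypothesis of Lemma 4.4. Proposition 4.5 then gives

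$$2(\rho|\beta-p\delta)=(\beta|\beta).\tag{4.8}$$

Here $\beta-p\delta\in Q_+$ by Proposition 2.6(a).

Suppose that $\beta$ is not a simple root. Then $z$ commutes with all the $f_i$ (upper sign) or all the $e_i$ (lower sign). Integrability gives $(\beta|\alpha_i)\le0$ for all $i$, and so $(\beta|\beta)\le0$. Now (4.8) forces $\beta=p\delta$. Then $z\in\mathfrak a$, and by (2.1) it is a multiple of $E$ or $F$.

By duality, $Z^+$ is generated by $E$ and the $e_i$, and $Z^-$ by $F$ and the $f_i$. These elements satisfy (1.3). By (4.2), every nonzero graded ideal of $Z$ meets $\mathfrak h$. Hence $Z=\mathcal B$, and (a) follows from Proposition 2.6(c).

(b) For $p\le-2$ the module $S_p$ is integrable and lies in the category $\mathcal O$. For $p\ge1$ the same is true of its restricted dual. Such modules are completely reducible [K3, Theorem 10.7].

A splitting for $p=0$ would give an element $\tilde E+h(1)$, with $h\in\mathring{\mathfrak h}$, commuting with all the $f_i$. But for nonzero $h'\in\mathring{\mathfrak h}$,

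$$[\tilde E+h(1),h'(-1)]=-h'(0)+(h|h')K\ne0 .$$

The sequence for $p=-1$ is dual to the one for $p=0$, so it does not split either.

(c) Choose $h\in\mathfrak h$ with $\alpha_i(h)=1$ for all $i\in I$, and put $D'=\operatorname{ad}\tilde h$. Then $D'^2=0$, and $DD'+D'D=\operatorname{ad}h$ is invertible on each space of nonzero weight. Since $D'\mathfrak t=0$, we obtain

$$S=\mathcal B\oplus\bigl(\tilde{\mathfrak h}\oplus D'S\bigr).$$

The identity $[D'u,D'w]=D'[u,D'w]$ shows that $D'S$ is a subalgebra. It is normalized by the abelian subalgebra $\tilde{\mathfrak h}$. So the second summand is a subalgebra. ∎

**Example 4.9.** Let $R_2=\mathcal B_2$, the complement in the symmetric square of $R$ of the component with lowest weight $2\delta$ (see [CP1]). For $\mathfrak g^{++}=E_{10}$, the four central levels of $S$ are as follows.

| $p$ | submodule of $S_p$ | quotient | split |
|---|---|---|---|
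| $-2$ | $\bar R_2$ | $\bar R$ | yes |
| $-1$ | $\bar R$ | $E_{10}$ | no |
| $0$ | $E_{10}$ | $R$ | no |
| $1$ | $R$ | $R_2$ | yes |

The lowest weight vector of $S_0/E_{10}$ is represented by $\tilde E$. By (2.2), it acts on the affine subalgebra as the Virasoro derivation $x(n)\mapsto n\,x(n+1)$.
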